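\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Py}{\mathbb{P}}
\newcommand{\zb}{{\bar z}}
\newcommand{\va}{\varphi}
\newcommand{\dxy}{\,dx\,dy}
\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}

\title{A curvature estimate for stable\\ minimal surfaces in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a pointwise interior estimate for stable minimal surfaces in $\R^4$
of arbitrary topology, with no bound on the area. If one of the two Gauss maps
omits a set of positive area on a geodesic ball of radius $R$, then its
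derivative at the center is at most $C/R$. Consequently, the semi-axes of the
ellipse of curvature differ by at most $C/R$, however large they are. This
gives an $\varepsilon$-regularity theorem for one half of the curvature, with
the optimal threshold $4\pi$. We also show that a complete minimal surface of
finite Morse index, possibly of infinite genus, for which one half of the total
curvature is finite, is a holomorphic curve or has finite total curvature.
\end{abstract}

\section{Introduction}

The Gaussian curvature $K$ and the normal curvature $K_N$ of an oriented
minimal surface $g\colon M^2\to\R^4$ satisfy
\begin{equation}\label{wintgen}
|K|-|K_N|\geq 0,
\end{equation}
which is the minimal case of an inequality of Wintgen \cite{w}. The left-hand
side is the square of the difference between the semi-axes of the ellipse of
curvature. It vanishes identically precisely when $g$ is superconformal, that
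is, when $g$ is a holomorphic curve for some orthogonal complex structure of
$\R^4$; see \cite{dt}.

Holomorphic curves are stable, and the converse is true for complete oriented
surfaces. Micallef \cite{mi} proved this for parabolic surfaces, and also when
one of the two Gauss maps omits an open set. The general case was recently
obtained by Li, Wu and Zhou \cite{lwz}. In $\R^3$, the corresponding global
theorem has a local form, namely, Schoen's estimate \cite{sc} that
$|K|\leq C/R^2$ at the center of any two-sided stable geodesic ball of radius
$R$. Holomorphic curves show that this is false in $\R^4$, where the quantity
one may hope to estimate is the left-hand side of (\ref{wintgen}). The usual
blow-up argument does not deduce such an estimate from the global theorem.
Rescaling by the curvature produces a holomorphic curve, which is no
contradiction, and the quantity to be estimated is lost in the limit.

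Recall that the Gauss map of $g$ is a pair of holomorphic maps
$G_\pm\colon M^2\to\Sf^2$ into the unit sphere, whose Jacobians are the two
{\it halves of the curvature}
$$
\kappa_\pm=|K|\pm K_N .
$$
Thus $|K|-|K_N|=\min\{\kappa_+,\kappa_-\}$. Throughout the paper, surfaces are
connected, oriented and immersed. We denote by $B_R(p)$ a geodesic ball of the
induced metric, always assumed to have compact closure in $M^2$. We prove the
following.

\begin{theorem}\label{main}
Let $g\colon M^2\to\R^4$ be a minimal surface that is stable on $B_R(p)$.
Assume that, for one choice of sign, the set $G_\pm(B_R(p))$ has area at most
$4\pi-\varepsilon$, where $\varepsilon>0$. Then, with the same sign,
$$
|K|-|K_N|\leq\kappa_\pm\leq
\Big(\frac{4\pi}{\varepsilon}\Big)^{c}\,\frac{C}{R^2}\qquad\mbox{at $p$},
$$
where $C$ and $c$ are absolute constants.
\end{theorem}

Nothing is assumed on the area, the topology, the other Gauss map or the
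stability of coverings, and the area of the image is counted without
multiplicity. Letting $R\to\infty$ gives Micallef's theorem on omitted values.
Theorem \ref{main} also applies to any stable symplectic minimal surface in
$\C^2$, since one of its Gauss maps takes values in a hemisphere. In that case
it bounds the gradient of the K\"ahler angle by an absolute constant times
$1/R$. In $\R^3$, omitting an open set of normal directions already implies a
curvature estimate \cite{os}. Here stability cannot be dropped; see Example
\ref{unstable}.

Choi and Schoen \cite{cs} showed that small total curvature implies a pointwise
curvature bound. For stable surfaces in $\R^4$, this turns out to hold for each
half of the curvature separately. Below, $d(x)$ is the supremum of the radii of
the geodesic balls with compact closure centered at $x$.

\begin{corollary}\label{eps}
Let $g\colon M^2\to\R^4$ be a stable minimal surface and let $\kappa$ be one of
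$\kappa_\pm$.
\begin{itemize}
\item[$(i)$] If $\int_{B_R(p)}\kappa\,dA\leq 4\pi-\varepsilon$, then
$\kappa(p)\leq C(4\pi/\varepsilon)^c/R^2$.
\item[$(ii)$] If $E=\int_M\kappa\,dA$ is finite, then there is a set $S$ with at
most $E/2\pi$ points such that
$\kappa(x)\leq C/\min\{d(x),\mathrm{dist}(x,S)\}^2$ for all $x\notin S$.
\end{itemize}
The constants are absolute, and $4\pi$ cannot be replaced by a larger number in
the hypothesis of $(i)$.
\end{corollary}

Both results follow from an estimate in terms of a potential of $\kappa$. Since
a bounded potential exists on any proper geodesic ball, this estimate applies
to all stable minimal surfaces.

\begin{theorem}\label{potential}
Let $g\colon M^2\to\R^4$ be a minimal surface that is stable on $B_R(p)$, and
let $\kappa$ be one of $\kappa_\pm$. If $v$ is a solution of $\Delta v=\kappa$
on $B_R(p)$ with $0\leq v\leq\Lambda$, then
$$
\kappa(p)\leq Ce^{c\Lambda}/R^2,
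$$
where $C$ and $c$ are absolute constants.
\end{theorem}

Our last result is global. Fischer-Colbrie \cite{fc} proved that a complete
oriented minimal surface in $\R^3$ has finite Morse index if and only if it has
finite total curvature. In $\R^4$, finite total curvature still implies finite
index (see \cite{em}), but holomorphic curves of infinite total curvature are
stable. We show that they are the only exceptions as soon as one half of the
total curvature is finite.

\begin{theorem}\label{index}
Let $g\colon M^2\to\R^4$ be a complete minimal surface of finite Morse index.
Assume that, for one choice of sign, $G_\pm$ omits a set of positive area
outside some compact subset of $M^2$. This is the case, in particular, if
$\int_M\kappa_\pm\,dA<\infty$. Then either $g$ is a holomorphic curve or it has
finite total curvature.
\end{theorem}

The genus, the number of ends and the conformal type are not restricted in
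Theorem \ref{index}. We point out that we have not been able to decide whether
$|K|-|K_N|\leq C/R^2$ holds for every stable ball, or whether Theorem
\ref{index} holds with no hypothesis on the Gauss maps. In particular, our
results do not contain the theorem of \cite{lwz}.

The form of the second variation that we use is due to Micallef \cite{mi}, and
we write it in the notation of \cite{lwz}. The idea of combining its mixed term
with a meromorphic section, related to it by duality, also comes from
\cite{lwz}, where it is used qualitatively at a point fixed in advance. To get
uniform constants, we solve a pair of dual extremal problems. Their common
value, on which we have no control, appears on both sides of the final
inequality and cancels.

\section{The Gauss maps and the second variation}

In this section we fix the notation and collect some basic facts.

\subsection{The Gauss maps}

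Identify $\C^4$ with the space of complex $2\times2$ matrices by
$$
(v_1,v_2,v_3,v_4)\mapsto
\begin{pmatrix} v_1+iv_2 & v_3+iv_4\\ -v_3+iv_4 & v_1-iv_2\end{pmatrix}.
$$
Then $\sum v_j^2$ is the determinant and the Hermitian product is
$\frac12\,\mathrm{tr}\,UV^*$. For a column $a=(a_1,a_2)^t$ put
$a^\perp=(-\bar a_2,\bar a_1)^t$. The conjugate in $\C^4$ of $ab^t$ is
$a^\perp(b^\perp)^t$.

If $z=x+iy$ is a complex coordinate on $M^2$, then $g_z$ is holomorphic and has
rank one. Hence, locally,
$$
g_z=ab^t,\qquad ds^2=|a|^2|b|^2|dz|^2,
$$
where $a$ and $b$ are holomorphic and nowhere zero. The Gauss maps are
$G_+=[a]$ and $G_-=[b]$, with values in $\C\Py^1=\Sf^2$, and $g$ is a
holomorphic curve if and only if one of them is constant; see \cite{ho}. Set
$$
c_a=\frac{\det(a,a_z)}{|a|^2},\quad c_b=\frac{\det(b,b_z)}{|b|^2},\quad
\alpha=|c_a|^2,\quad\beta=|c_b|^2 .
$$
Then $a_z=(\log|a|^2)_z\,a+c_aa^\perp$ and $(\log|a|^2)_{z\zb}=\alpha$, and
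similarly for $b$. With a suitable orientation of $\R^4$,
$$
\kappa_+dA=4\alpha\dxy\qquad\mbox{and}\qquad\kappa_-dA=4\beta\dxy.
$$
Transposition is a reflection of $\R^4$ that interchanges $a$ and $b$.
Therefore, it suffices to prove all statements for $G_-$, and from now on we
write $\kappa=\kappa_-$.

A change of the coordinate and of the factorization replaces $(a,b)$ by
$(sa,tb)$, with $s$ and $t$ holomorphic. A {\it section of type $(m,n)$} is a
collection of local functions $f$ that are multiplied by $s^mt^n$ under such a
change. These are the sections of a holomorphic line bundle, with pointwise
norm
$$
\|f\|=|f|\,|a|^{-m}|b|^{-n}.
$$
We also define
$$
D(f)^2=\int|f_\zb|^2|a|^{-2m}|b|^{-2n}\dxy .
$$
The sections of type $(1,1)$ are the $(1,0)$-forms $f\,dz$. The components $a_j$
and $b_j$, and $W=\det(b,b_z)=c_b|b|^2$, are holomorphic sections of types
$(1,0)$, $(0,1)$ and $(1,3)$, respectively. The sections
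$\eta=\bar a_1/|a|^2$ and $\xi=\bar b_1/|b|^2$ have types $(-1,0)$ and $(0,-1)$,
and satisfy
\begin{equation}\label{etaxi}
\eta_\zb=-\frac{\bar c_a a_2}{|a|^2}\qquad\mbox{and}\qquad
\xi_\zb=-\frac{\bar c_b b_2}{|b|^2}.
\end{equation}

\subsection{The second variation}

The Hermitian extension of the second variation of area to compactly supported
complex normal fields is $\int(|d\sigma|^2-2|(d\sigma)^T|^2)\,dA$. Since
$\int|\sigma_z|^2\dxy=\int|\sigma_\zb|^2\dxy$, it equals $4Q(\sigma,\sigma)$,
where
$$
Q(\sigma,\tau)=\int\big(\langle\sigma_\zb^{N},\tau_\zb^{N}\rangle
-\langle\sigma_z^T,\tau_z^T\rangle\big)\dxy
$$
and $T$ and $N$ denote tangent and normal components. Notice that
$Q(\bar\sigma,\bar\sigma)=Q(\sigma,\sigma)$.

The local vector field $\mathbf n=\sqrt2\,a^\perp b^t/|a|^2$ is normal and
isotropic, and has length $|b|/|a|$. If $\va$ has type $(1,-1)$, then
$\va\mathbf n$ is globally defined.

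\begin{proposition}\label{second}
Let $\va$ and $\psi$ be compactly supported sections of type $(1,-1)$ and class
$W^{1,2}$. Then
\begin{equation}\label{Q}
Q(\va\mathbf n,\va\mathbf n)=D(\va)^2-\int\beta\|\va\|^2\dxy .
\end{equation}
If $g$ is stable on an open set containing their supports, then
\begin{equation}\label{S}
\int\beta\|\va\|^2\dxy\leq D(\va)^2\quad\mbox{and}\quad
\Big|\int c_b\bar c_a\,\va\psi\,\frac{|b|^2}{|a|^2}\dxy\Big|\leq D(\va)D(\psi).
\end{equation}
\end{proposition}

\proof Differentiation gives
$$
\mathbf n_\zb=-\frac{\sqrt2\,\bar c_a}{|a|^2}\,g_z\qquad\mbox{and}\qquad
\mathbf n_z\equiv\frac{\sqrt2\,c_b}{|a|^2}\,g_\zb\pmod{\mathbf n}.
$$
Since $2|g_\zb|^2=|a|^2|b|^2$, we obtain (\ref{Q}). Now let
$\sigma=\va\mathbf n$ and $\tau=\overline{\psi\mathbf n}$. The vectors
$\sigma_\zb^N$ and $\tau_\zb^N$ are multiples of $\mathbf n$ and
$\bar{\mathbf n}$, respectively, so they are orthogonal. Moreover,
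$\tau_z^T=-\sqrt2\,\bar\psi c_a g_\zb/|a|^2$. Hence $Q(\sigma,\tau)$ is the second
integral in (\ref{S}). If $Q\geq0$, then (\ref{S}) follows from (\ref{Q}) and
the Cauchy--Schwarz inequality for $Q$.\qed

\subsection{Some analytic facts}

The Sobolev inequality of Michael and Simon \cite{ms} gives an absolute constant
$c_0>0$ such that
\begin{equation}\label{iso}
c_0\,\mathrm{Area}(\Omega)\leq\mathrm{Length}(\partial\Omega)^2
\end{equation}
for every relatively compact smooth domain $\Omega$ in a minimal surface. By
Moser iteration it also gives the mean value inequality
\begin{equation}\label{mean}
u(x)\leq\frac{C_0}{s^2}\int_{B_s(x)}u\,dA
\end{equation}
for nonnegative subharmonic functions on $B_s(x)$, with $C_0$ absolute. Neither
inequality requires an upper bound on the area.

We use three classical properties of a holomorphic line bundle $L$ over a
noncompact Riemann surface \cite{fo}, \cite{se}. It is trivial, and it has
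meromorphic sections with prescribed principal parts. Moreover, by Serre
duality, a compactly supported $L$-valued $(0,1)$-form of class $L^2$ that
annihilates all holomorphic $L^*$-valued $1$-forms is the $\bar\partial$ of a
compactly supported section, which is of class $W^{1,2}$ by elliptic regularity.

\begin{lemma}\label{omit}
If $G_-$ omits a set of area at least $\varepsilon$ on an open set $U$, then
$\Delta v=\kappa$ has a smooth solution on $U$ with
$0\leq v\leq 1+\log(4\pi/\varepsilon)$.
\end{lemma}

\proof We may assume that the omitted set $E\subset\Sf^2$ is closed, because a
nonconstant holomorphic map is open. Let $|E|$ be its area and define
$$
V(y)=-\frac{2}{|E|}\int_E\log\frac{|y-y'|}{2}\,dy',\qquad y\in\Sf^2\subset\R^3 .
$$
Then $V\geq0$, and $\Delta V=1$ off $E$. For given $y$ and $|E|$, the value
$V(y)$ is largest when $E$ is a cap centered at $y$, in which case it is
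$1+\log(4\pi/|E|)$. Since $G_-$ is conformal with Jacobian $\kappa$, we can take
$v=V\circ G_-$.\qed

Given a function $v$ and a section $f$ of type $(0,n)$, put
$$
[f]=e^{nv/2}\|f\|.
$$
Where $\Delta v=\kappa$, the function $v-\log|b|^2$ is harmonic, so this metric
is flat. In other words, there is locally a nowhere vanishing holomorphic
function, unique up to a constant of modulus one, whose product $\tilde f$ with
$f$ satisfies $[f]=|\tilde f|$. In particular, if $f$ is holomorphic, then $[f]$
is subharmonic and $\log[f]$ is harmonic away from the zeros of $f$.

\begin{lemma}\label{hardy}
Suppose that $\Delta v=\kappa$ and $0\leq v\leq\Lambda$ on $U$. Then any
Lipschitz section $f$ of type $(0,n)$, $n\geq 0$, with compact support in $U$
satisfies
$$
\int\beta\|f\|^2\dxy\leq(1+\Lambda)e^{n\Lambda}D(f)^2 .
$$
\end{lemma}

\proof The function $w=1+\Lambda-v$ satisfies $1\leq w\leq1+\Lambda$ and
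$\Delta w=-\kappa$. For $u=[f]$ we have
$$
0\leq\int\Big|\nabla u-\frac uw\nabla w\Big|^2dA
=\int\Big(|\nabla u|^2-\frac{\kappa}{w}u^2\Big)dA,
$$
and hence $4\int\beta u^2\dxy\leq(1+\Lambda)\int|\nabla u|^2dA$. The $1$-form
$\overline{\tilde f}\,d\tilde f$ is globally defined, so Stokes' theorem gives
$\int|\tilde f_z|^2\dxy=\int|\tilde f_\zb|^2\dxy$. Therefore
$$
\int|\nabla u|^2dA\leq\int|\nabla\tilde f|^2dA=4\int|\tilde f_\zb|^2\dxy
\leq4e^{n\Lambda}D(f)^2 .
$$
Since $\|f\|\leq u$, the lemma follows.\qed

\section{The interior estimate}

We first prove Theorem \ref{potential}. Then we derive Theorem \ref{main} and
Corollary \ref{eps}, and discuss their hypotheses by means of two examples.

\subsection{Proof of Theorem \ref{potential}}

After a homothety we may assume that $R=1$. Let $U=B_1(p)$, which is a
noncompact Riemann surface, and let $r$ be the geodesic distance to $p$. In this
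subsection, $C$ stands for constants bounded by an absolute constant times a
fixed power of $e^\Lambda$.

Rotations of $\R^4$ act on $a$ and $b$ by independent elements of $SU(2)$. Thus,
we can choose the coordinate $z$ centered at $p$ and the factorization so that
$$
a(p)=b(p)=(1,0)^t .
$$
Then $\kappa(p)=4|W(p)|^2$, and we must show that $|W(p)|\leq C$.

Let $A=\{1/4<r<7/8\}$. Fix a Lipschitz function $\chi$ with $0\leq\chi\leq1$ and
$|\nabla\chi|\leq8$ that equals $1$ on $\{r\leq1/2\}$ and vanishes on
$\{r\geq5/8\}$. Let $\mathcal H$ be the nonempty affine space of meromorphic
sections of type $(0,2)$ on $U$ whose only pole is at $p$, with principal part
$1/z$. Define
$$
\lambda^2=\inf_{h\in\mathcal H}\int_A\|h\|^2dA .
$$

\begin{lemma}\label{dual}
We have $\lambda>0$. Moreover, there is a section $\va$ of type $(1,-1)$ and
class $W^{1,2}$, with compact support in $U$, such that $\va_\zb=0$ almost
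everywhere outside $A$,
$$
D(\va)=\lambda\qquad\mbox{and}\qquad\pi|\va(p)|=\lambda^2 .
$$
\end{lemma}

\proof Let $f$ be a compactly supported $W^{1,2}$ section of type $(1,-1)$ that
is holomorphic near $p$, and let $h\in\mathcal H$. Then $hf\,dz$ is a $1$-form
with at most a simple pole at $p$, and Stokes' theorem gives
\begin{equation}\label{cauchy}
\int hf_\zb\dxy=-\pi f(p).
\end{equation}
Take $f=\chi f_0$, with $f_0$ holomorphic on $U$ and $f_0(p)\neq0$. Then $f_\zb$
vanishes outside $A$, and (\ref{cauchy}) shows that $\lambda>0$.

The scalar product of $L^2(A)$ for sections of type $(0,2)$ is
$\int_Ah_1\bar h_2\,|a|^2|b|^{-2}\dxy$. Let $h_\infty$ be the element of least
norm in the closure of $\mathcal H$ in $L^2(A)$. It has norm $\lambda$ and is
orthogonal to all holomorphic sections of type $(0,2)$ on $U$. Extend it by zero
outside $A$. By Serre duality, there is a compactly supported $\va$ with
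$$
\va_\zb=\bar h_\infty\,|a|^2|b|^{-2}.
$$
Clearly $D(\va)=\lambda$. For any $h\in\mathcal H$, the difference $h-h_\infty$ is
orthogonal to $h_\infty$, so $\int h\va_\zb\dxy=\lambda^2$. Now apply
(\ref{cauchy}) to $\va$.\qed

From now on we fix $h\in\mathcal H$ with $\int_A\|h\|^2dA\leq2\lambda^2$. The
next step gives pointwise control of $h$ up to the inner boundary of $A$.

\begin{lemma}\label{sup}
There is $\mu$ with $0<\mu\leq C\lambda$ such that $[h]\leq\mu$ on
$\{1/4\leq r\leq3/4\}$ and
\begin{equation}\label{level}
\int_{\{r<3/4,\ \mu<[h]<2\mu\}}|\nabla[h]|^2dA\leq8\pi\mu^2 .
\end{equation}
\end{lemma}

\proof Apply (\ref{mean}) to $[h]^2$ on balls of radius $1/8$ contained in $A$.
We find $\mu_0\leq C\lambda$ such that $[h]<\mu_0$ on $\{3/8\leq r\leq3/4\}$.
Define
$$
\Gamma=\max\{\log([h]/\mu_0),0\}\quad\mbox{on }\{r<3/4\},
$$
and extend it by zero. Then $\Gamma$ has compact support in $\{r<3/8\}$, and
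$$
\Delta\Gamma=\nu-2\pi\delta_p,
$$
where $\nu$ is a positive measure supported in $\{\Gamma=0\}\cap\{r<3/8\}$. The
total mass of $\nu$ is $2\pi$ because $\Gamma$ has compact support. The function
$|g-g(p)|^2$ is at most $1$ on $U$, vanishes at $p$ and has Laplacian $4$. Hence
$$
4\int\Gamma\,dA=\int|g-g(p)|^2d\nu\leq2\pi .
$$
Since $\Gamma$ is subharmonic off $p$, it follows from (\ref{mean}) that
$\Gamma\leq C_1$ on $\{1/4\leq r\leq3/4\}$, for an absolute constant $C_1>0$. Take
$\mu=e^{C_1}\mu_0$.

Finally, test $\Delta\Gamma$ against $\min\{\max\{\Gamma-C_1,0\},\log2\}$. This
function vanishes on the support of $\nu$ and equals $\log2$ near $p$. We obtain
$$
\int_{\{C_1<\Gamma<C_1+\log2\}}|\nabla\Gamma|^2dA=2\pi\log2 .
$$
On this set $|\nabla[h]|\leq2\mu|\nabla\Gamma|$, and (\ref{level}) follows.\qed

Now define
$$
\Theta=\Big(|\chi_\zb|+3\chi\sqrt\beta\,\frac{|b_2|}{|b|}\Big)\|h\| .
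$$

\begin{lemma}\label{errors}
The following estimates hold:
$$
\int\Theta^2\dxy\leq C\lambda^2\qquad\mbox{and}\qquad
\int_A\chi^2\beta\|h\|^2\dxy\leq C\lambda^2 .
$$
\end{lemma}

\proof Since $\nabla\chi$ vanishes outside $A$, we have
\begin{equation}\label{cut}
\int|\chi_\zb|^2\|h\|^2\dxy=\frac14\int|\nabla\chi|^2\|h\|^2dA\leq32\lambda^2 .
\end{equation}
The section $hb_2$ of type $(0,3)$ is holomorphic because $b_2(p)=0$. Lemma
\ref{hardy} for $f=\chi hb_2$ and (\ref{cut}) give
$$
\int\chi^2\beta\|h\|^2\frac{|b_2|^2}{|b|^2}\dxy\leq C\lambda^2,
$$
which proves the first estimate.

For the second, let $\vartheta$ be the function that is $1$ on $[0,\mu]$, is $0$
on $[2\mu,\infty)$ and is linear in between. The section
$f=\chi\,\vartheta([h])\,h$ vanishes near $p$ and is Lipschitz. By Lemma
\ref{sup}, it coincides with $\chi h$ on $A$. Using $\|h\|\leq[h]$, (\ref{level})
and (\ref{cut}), we obtain
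$$
D(f)^2\leq2\int|\chi_\zb|^2\|h\|^2\dxy
+2\int_{\{r<3/4,\ \mu<[h]<2\mu\}}|\nabla[h]|^2dA\leq C\lambda^2 .
$$
The second estimate now follows from Lemma \ref{hardy}.\qed

We can now complete the proof. Consider the section
$$
\psi=\chi\,h\,a_2\,\xi^3
$$
of type $(1,-1)$. It is Lipschitz, because $a_2(p)=0$ cancels the pole of $h$.
From $|a_2|\leq|a|$, $|\xi|\leq1/|b|$ and (\ref{etaxi}) we get
$|\psi_\zb|\,|b|/|a|\leq\Theta$. Hence
\begin{equation}\label{Dpsi}
D(\psi)\leq C\lambda .
\end{equation}

The product $W\eta h\va\chi\xi^3$ has type $(1,1)$, so it defines a compactly
supported $1$-form. It has a simple pole at $p$ with residue $W(p)\va(p)$.
Therefore, the integral of its $\zb$-derivative over $U\setminus\{p\}$ is
$-\pi W(p)\va(p)$. By (\ref{etaxi}), the term in which the derivative falls on
$\eta$ is, up to sign, the mixed term of the second variation. Thus
\begin{equation}\label{residue}
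\pi W(p)\va(p)=\int c_b\bar c_a\,\va\psi\,\frac{|b|^2}{|a|^2}\dxy
-\int W\eta h\,(\va\chi\xi^3)_\zb\dxy .
\end{equation}

By (\ref{S}) and (\ref{Dpsi}), the first integral has modulus at most
$C\lambda^2$. For the second, we use $|W|=\sqrt\beta\,|b|^2$, $|\eta|\leq1/|a|$
and (\ref{etaxi}) to obtain
$$
|W\eta h\,(\va\chi\xi^3)_\zb|\leq
\Big(|\va_\zb|\frac{|b|}{|a|}\Big)\big(\chi\sqrt\beta\,\|h\|\big)
+\big(\sqrt\beta\,\|\va\|\big)\,\Theta .
$$
The first summand vanishes outside $A$. Hence its integral is at most
$C\lambda^2$ by Lemmas \ref{dual} and \ref{errors}. The same bound holds for the
second summand, by Lemma \ref{errors} and the first inequality in (\ref{S}).
Since $\pi|\va(p)|=\lambda^2$, equation (\ref{residue}) yields
$$
|W(p)|\,\lambda^2\leq C\lambda^2 .
$$
As $\lambda>0$, we conclude that $|W(p)|\leq C$.\qed

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{eps}}

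Theorem \ref{main} follows from Lemma \ref{omit} and Theorem \ref{potential}. The
area of $G_-(B_R(p))$ is at most $\int_{B_R(p)}\kappa\,dA$, which gives part
$(i)$ of the corollary. The optimality of $4\pi$ is shown in Example
\ref{parabola}.

For part $(ii)$, let $\rho(x)$ be the supremum of all $R<d(x)$ such that
$\int_{B_R(x)}\kappa\,dA\leq2\pi$. By part $(i)$ we have
$\kappa(x)\leq C/\rho(x)^2$. It remains to treat the set $P$ of points where
$\rho(x)<d(x)$. For $x\in P$, the closed ball $B(x)$ of radius $\rho(x)$ centered
at $x$ has $\kappa\,dA$-measure at least $2\pi$. This measure is finite and has no
atoms, so $\inf_P\rho>0$.

Choose $x_1,x_2,\ldots\in P$ successively as follows. Among the points $x\in P$
for which $B(x)$ is disjoint from the balls already chosen, take one at which
$\rho$ is at most twice its infimum. The process stops after at most $E/2\pi$
steps, and we let $S$ be the set of chosen points. If $x\in P$ and $B(x_j)$ is
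the first chosen ball that meets $B(x)$, then $\rho(x_j)\leq2\rho(x)$. Hence
$\mathrm{dist}(x,S)\leq3\rho(x)$, and $(ii)$ follows.\qed

\subsection{Two examples}

\begin{example}\label{parabola}{\em
The data $a=(1,0)^t$ and $b=(1,z)^t$ on $\C$ define a complex parabola, which is
stable. The disc $|z|<t$ is a geodesic ball of radius $R\geq t^2/2$. On it, $G_-$
is injective and omits a set of area $\varepsilon=4\pi/(1+t^2)$. We have
$\kappa_-(0)=4$, so
$$
R^2\kappa_-(0)\geq(4\pi/\varepsilon-1)^2 .
$$
Thus the threshold $4\pi$ is optimal, and the power-type dependence on
$\varepsilon$ in Theorem \ref{main} cannot be avoided. Since $G_+$ is constant,
the example also shows that a hypothesis on one Gauss map gives no bound on the
other half of the curvature.}
\end{example}

\begin{example}\label{unstable}{\em
Take $a=(1/t,z)^t$ and $b=(1,z)^t$ on the unit disc. Then $|a||b|>|z|$, so
$B_{1/2}(0)$ has compact closure. The image of $G_-$ is a hemisphere, whereas
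$\kappa_-(0)=4t^2$ is arbitrarily large. Hence Theorem \ref{main} is false
without the stability assumption.}
\end{example}

\section{Surfaces of finite index}

In this section we prove Theorem \ref{index}. Let $k$ be the index of $g$. If
$\int_M\kappa\,dA<\infty$, then the integral is less than $4\pi$ outside some
compact set, which proves the claim in the statement about this case. We assume
that $G_-$ is not constant, and show that the total curvature is finite.

By Lemma \ref{omit} and a cutoff, there is a bounded smooth function $v$ on $M^2$
such that $\omega=\kappa-\Delta v$ has compact support. We use it to define
$[\,\cdot\,]$, and set $m_0=\frac1{2\pi}\int|\omega|\,dA$. Fix an integer $m$ with
\begin{equation}\label{m}
2(m-k-1)>m+m_0,
\end{equation}
and distinct points $p_1,\ldots,p_m$ at which $\kappa>0$. Let $\mathcal V$ be the
space of meromorphic sections of type $(0,2)$ on $M^2$ that have at most simple
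poles at the $p_j$, have no other poles, and are square integrable outside a
compact set.

\subsection{Meromorphic sections}

\begin{lemma}\label{many}
We have $\dim\mathcal V\geq m-k$.
\end{lemma}

\proof Take disjoint coordinate discs centered at the $p_j$, on whose closures
$\beta>0$. Let $z_j$ be the coordinates, and let $\rho_j$ be cutoff functions
supported in the discs and equal to $1$ near $p_j$. For a smooth compactly
supported section $\va$ of type $(1,-1)$, define $\ell(\va)\in\C^m$ by
$$
\ell_j(\va)=\int\va\,\frac{(\rho_j)_{\zb_j}}{z_j}\dxy .
$$
There is $\delta>0$ such that $\int\beta\|\va\|^2\dxy\geq\delta|\ell(\va)|^2$.
Hence, by (\ref{Q}),
$$
Q(\va\mathbf n,\va\mathbf n)\leq D(\va)^2-\delta|\ell(\va)|^2 .
$$
Let $Z\subset\C^m$ be the subspace of limits of sequences $\ell(\va_i)$ with
$D(\va_i)\to0$. Approximating a basis of $Z$, we obtain a space of dimension
$\dim Z$ on which $Q$ is negative definite. Therefore $\dim Z\leq k$.

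Consider the pairs $(u,e)$, where $e\in\C^m$ and $u$ is a square integrable
section of type $(0,2)$, such that
$$
\int u\va_\zb\dxy+\sum_je_j\ell_j(\va)=0\qquad\mbox{for all }\va .
$$
They form the annihilator of the space of pairs $(\bar\partial\va,\ell(\va))$.
By the Hahn--Banach theorem, any $w\in\C^m$ annihilated by all the vectors $e$
that occur belongs to $Z$. Thus these vectors form a space of dimension at least
$m-k$. For each such pair, $\sum_je_j\rho_j/z_j-u$ is an element of $\mathcal V$
with principal parts $e_j/z_j$.\qed

If $h\in\mathcal V$, then $[h]^2$ is subharmonic and integrable outside a compact
set. By completeness and (\ref{mean}), $[h]$ tends to zero at infinity.

\begin{lemma}\label{few}
Let $f\not\equiv0$ be a homogeneous polynomial of degree $n$ in elements of
$\mathcal V$. Then the effective divisor $\mathrm{div}f+n\sum_jp_j$ has degree at
most $n(m+m_0)$.
\end{lemma}

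\proof The section $f$ has type $(0,2n)$, and $[f]$ tends to zero at infinity.
Away from its zeros and poles, $\Delta\log[f]=-n\omega$. Let $n_\infty$ be the
number of poles, counted with multiplicity. If $t>0$ is a regular value of $[f]$,
then $\Omega_t=\{[f]>t\}$ is relatively compact, and Green's formula gives
$$
\int_{\partial\Omega_t}|\nabla\log[f]|\,ds
=2\pi n_\infty+n\int_{\Omega_t}\omega\,dA\leq2\pi(n_\infty+nm_0).
$$
For small $t$, a zero of order $l$ is surrounded by a component of
$\partial\Omega_t$, whose contribution to the left-hand side tends to $2\pi l$ as
$t\to0$. Hence $f$ has at most $n_\infty+nm_0$ zeros, and the lemma follows.\qed

\subsection{Proof of Theorem \ref{index}}

We first show that $M^2$ has finite genus, by a classical counting argument of
Siegel's type. By Lemma \ref{few}, a nonzero polynomial of degree $n$ in elements
of $\mathcal V$ cannot vanish at a point to order greater than $n(m+m_0)$. Thus
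these polynomials span a space of dimension at most $n(m+m_0)+1$. In particular,
$N=\dim\mathcal V-1$ is finite, and $N\geq m-k-1$ by Lemma \ref{many}.

A basis of $\mathcal V$ defines a holomorphic map $F\colon M^2\to\C\Py^N$ whose
image lies in no hyperplane. The Zariski closure of $F(M^2)$ is irreducible and
its Hilbert function grows at most linearly, so it is an algebraic curve. Lift
$F$ to the normalization $\bar M$ of this curve. If the lift were not injective,
then some open subset of $\bar M$ would be covered at least twice. A hyperplane
through the images of $N$ generic points of that subset would give a nonzero
element of $\mathcal V$ with at least $2N$ zeros. This contradicts Lemma
\ref{few} and (\ref{m}). Hence $M^2$ is conformal to an open subset of the compact
Riemann surface $\bar M$.

Next we show that $M^2$ has finitely many ends. Fix $0\neq h\in\mathcal V$. By
Lemma \ref{few}, $h$ has finitely many zeros. Hence $u=-\log[h]$ is harmonic
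outside a compact smooth domain $M_0$, and it tends to $+\infty$ at infinity. Let
$t_0>\max_{\partial M_0}u$ be a regular value. Each component $E$ of
$\{u>t_0\}\setminus M_0$ is unbounded by the maximum principle. The flux
$$
s_E=\int_{E\cap\{u=t\}}|\nabla u|\,ds
$$
does not depend on the regular value $t>t_0$, and the sum of the numbers $s_E$
does not depend on $t_0$.

Let $A(t)$ be the area of $E\cap\{u<t\}$ and let $L(t)$ be the length of
$E\cap\{u=t\}$. The coarea formula and the Cauchy--Schwarz inequality give
$L(t)^2\leq s_EA'(t)$ for almost every $t$. By (\ref{mean}), the areas of unit
balls are bounded below, so $A(t)\to\infty$. Then (\ref{iso}) yields
$L(t)^2\geq c_0A(t)/2$ for large $t$. Hence $A(t)$ grows at least like
$e^{c_0t/(2s_E)}$. On the other hand,
$$
e^{-2t}A(t)\leq\int_E[h]^2dA<\infty .
$$
It follows that $s_E\geq c_0/4$. The number of components is therefore bounded
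independently of $t_0$, and $M^2$ has finitely many ends.

We have shown that $M^2$ has finite topology. Each end is an annulus that carries
a harmonic function tending to $+\infty$. Hence it is conformally a punctured
disc, on which $u=-s\log|z|+O(1)$ for some $s>0$. The square integrability of $h$
now reads
$$
\int|z|^{2s}|g_z|^2\dxy<\infty .
$$
Thus the holomorphic map $g_z$ has at most a pole at each puncture. Both Gauss
maps then extend holomorphically to the compactification of $M^2$, and
$$
\int_M|K|\,dA=\frac12\int_M(\kappa_++\kappa_-)\,dA
=2\pi(\deg G_++\deg G_-)<\infty .
$$
This completes the proof.\qed

\end{document}
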